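# A Short Proof of Linear-Time Reversible Discrete Medial Axis Extraction in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**—A binary shape is the union of its maximal discrete Euclidean balls. Coeurjolly and Montanvert stated that a family of maximal balls covering the shape can be extracted in $O(n^d)$ time from an image with $n^d$ points. In this paper, we prove this result by a short induction on the dimension. The set they defined must be modified: we give a planar shape on which it cannot be both reversible and contained in the medial axis. Our modification deletes nested balls before each envelope pass, rather than after the last one. It yields maximality, reversibility, and linear time in every dimension.

## 1 INTRODUCTION

The medial axis describes a shape by the centers and radii of its maximal balls [1], [2]. On a grid, the candidate balls are given by the squared Euclidean distance transformation (SDT), which separable algorithms compute in linear time [3], [4], [5]. The difficulty is to select the maximal ones, because a discrete ball may contain another even when the corresponding continuous balls are not nested.

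Two families of methods address this selection. The first tests inclusions with lookup tables, for a set of directions that grows with the radii [6], [7], [8]. The second lifts the balls to paraboloids and keeps those that reach the upper envelope, which gives the skeleton $Sk$ of Saito and Toriwaki [9]. Coeurjolly and Montanvert [10] compute $Sk$ in linear time and then filter it row by row to obtain their reduced discrete medial axis (RDMA). Their Theorem 1 makes three assertions:

1. the extracted set is contained in the discrete medial axis;
2. it is reversible, that is, its balls cover the shape exactly;
3. it is computed in $O(n^d)$ time.

In this paper, we prove all three assertions, for every shape and every dimension, for a corrected extraction. We do not prove them for the set literally defined in [10], because *for that set they are false*: we show that there is a shape for which no subset of $Sk$ satisfies both 1 and 2. The proof of the corrected theorem needs one convex combination of two paraboloids (Proposition 1) and one induction on slices (Proposition 4). Its only external ingredient is the classic one-dimensional envelope computation.

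Section 2 fixes the notation and recalls that computation. In Section 3, we delete nested balls along a column with two sweeps. Section 4 gives the counterexample, then the extraction and its proof. Section 5 compares the argument with earlier work.

## 2 DISCRETE BALLS AND DISTANCE TRANSFORMATION

Let $I=\{0,\dots,n-1\}$. The dimension $d$ is fixed, and operations on integers of $O(\log n)$ bits have unit cost. For $c\in\mathbb Z^k$ and a real number $w$, the discrete ball with center $c$ and *weight* $w$ is

$$B(c,w)=\{x\in\mathbb Z^k : |x-c|^2<w\}.$$

It is empty exactly when $w\le 0$. A nonempty ball is symmetric about its center, which is therefore its barycenter. Hence, *an inclusion between nonempty balls with different centers is strict*.

A shape is a set $P\subseteq I^d$, and its background is $\mathbb Z^d\setminus P$. Its SDT is

$$q(c)=\min\{|c-b|^2 : b\in \mathbb Z^d\setminus P\}.$$

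Thus $0\le q(c)\le n^2$, and $B(c,q(c))$ is the largest ball centered at $c$ that lies in $P$.

We use the following result [3], [4]; see [5] for arbitrary values $h_i$.

**Envelope computation.** *Given integers $h_0,\dots,h_{n-1}$, one can compute $\min_{i\in I}\{h_i+(t-i)^2\}$ and an index attaining it, for all $t\in I$, in $O(n)$ total time.*

After subtracting $t^2$, this is the lower envelope of $n$ lines sorted by slope, which a stack builds by pushing each line once and popping it at most once. A change of signs gives $\max_i\{h_i-(t-i)^2\}$. One pass per axis, on the image surrounded by a layer of background, gives $q$ in $O(n^d)$ time [3], [4].

## 3 NESTED BALLS ALONG A COLUMN

### 3.1 Definitions

A *weight map* is a function $f:I^k\to\{0,\dots,n^2\}$. Its balls are the sets $B_f(c)=B(c,f(c))$. For $k\ge1$, a *column* is a set $\{(a,i):i\in I\}$ with $a\in I^{k-1}$.

**Definition 1 (Pruning).** *The pruned map $f'$ is given by $f'(c)=0$ if $B_f(c)\subseteq B_f(u)$ for some $u\ne c$ in the column of $c$, and by $f'(c)=f(c)$ otherwise.*

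A chain of strict inclusions in a column must stop, so

$$\text{every ball of } f \text{ is contained in a ball of } f'. \tag{1}$$

Let $e=(0,\dots,0,1)\in\mathbb Z^k$, and define

$$E(w)=\min\{|y-e|^2 : y\in\mathbb Z^k,\ |y|^2\ge w\}.$$

This function depends on $k$ and is nondecreasing. By its definition, for every real $v$,

$$B(e,v)\subseteq B(0,w)\iff v\le E(w). \tag{2}$$

### 3.2 Optimal Pruning Algorithm

The test (2) for adjacent centers extends to any two centers in a column. We write $E^s$ for the $s$-fold iterate of $E$.

**Proposition 1.** *For every integer $s\ge1$, we have $B(se,v)\subseteq B(0,w)$ if and only if $v\le E^s(w)$.*

**Proof.** The case $s=1$ is (2). By induction and translation, it suffices to prove, for $s\ge2$, that

$$B(se,v)\subseteq B(0,w)\iff B(se,v)\subseteq B(e,E(w)).$$

The right side implies the left by (2). For the converse, expanding the squares gives a constant $w^*$ such that, for all $x$,

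$$\Big(1-\frac1s\Big)\big(w-|x|^2\big)+\frac1s\big(v-|x-se|^2\big)=w^*-|x-e|^2 .$$

A convex combination of two numbers is positive if both are, and only if at least one is. So $B(e,w^*)$ contains the intersection of $B(0,w)$ and $B(se,v)$ and lies in their union. If these two balls are nested as on the left side, this means

$$B(se,v)\subseteq B(e,w^*)\subseteq B(0,w).$$

By (2), $w^*\le E(w)$, and the right side follows. □

**Proposition 2.** *The values $E(0),\dots,E(n^2)$ can be tabulated in $O(n^k+n^2)$ time. With this table, any weight map on $I^k$ can be pruned in $O(n^k)$ time.*

**Proof.** Let $w\le n^2$. The point $y=ne$ shows that $E(w)\le(n-1)^2$, so the minimum defining $E(w)$ is attained with $|y|\le n$. We scan these points and record the least $|y-e|^2$ for each value of $|y|^2$. The suffix minima of this array form the table.

Now let $f_0,\dots,f_{n-1}$ be the weights in a column, and compute

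$$L_0=0,\qquad L_{i+1}=E\big(\max(L_i,f_i)\big). \tag{3}$$

Since $E$ is nondecreasing, $L_i=\max_{j<i}E^{i-j}(f_j)$ for $i\ge1$. By Proposition 1, a nonempty ball of index $i$ lies in a ball of smaller index exactly when $f_i\le L_i$. The same sweep in the opposite direction treats the larger indices. Each column thus costs $O(n)$. □

## 4 EUCLIDEAN MEDIAL AXIS EXTRACTION

### 4.1 Definitions and State-of-the-Art

**Definition 2 (Maximal point).** *A point $c$ is maximal for a weight map $f$ if $f(c)>0$ and $B_f(c)\not\subseteq B_f(u)$ for every $u\ne c$.*

Every ball contained in $P$ lies in the ball of $q$ with the same center. The usual definition by maximal inscribed balls can therefore be written as follows.

**Definition 3 (Discrete medial axis).** *The discrete medial axis (DMA) of $P$ is the set of maximal points for $q$. A set $R\subseteq P$ is reversible if $\bigcup_{c\in R}B_q(c)=P$.*

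Let $h_c(x)=q(c)-|x-c|^2$ be the paraboloid of $c$. The skeleton $Sk$ consists of the points $c$ such that

$$h_c(x)=\max_u h_u(x)>0\quad\text{for some grid point } x. \tag{4}$$

The envelope is evaluated at grid points, as it is in the algorithm of [10, Section 4.3] and in its description by power labelings [10, Section 5.1].

In [10, Definition 4], the balls of $Sk$ are cut along each axis-parallel row, and nested or repeated segments are discarded. The RDMA consists of the balls that survive in at least one row. In particular, it is a subset of $Sk$.

### 4.2 Why the Upper Envelope Cannot Come First

**Proposition 3.** *There is a planar shape for which no subset of $Sk$ is both reversible and contained in the DMA.*

**Proof.** Let $p=(0,0)$, $c_1=(1,1)$, $c_2=(2,2)$, and $z=(4,3)$. Take

$$P=B(z,25)\cup\{p\},$$

translated into the interior of an image (see Fig. 1). The points $(1,-1)$, $(-1,1)$, $(-1,0)$, and $(-1,2)$ are in the background. We have

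$$\big(25-|x-z|^2\big)-\big(9-|x-c_2|^2\big)=4x_1+2x_2-1. \tag{5}$$

This is positive at every point of $B(c_2,9)=\{0,\dots,4\}^2$ except $p$, so this square lies in $P$. With the four background points, it follows that $q(p)=1$, $q(c_1)=4$, $q(c_2)=9$, and $q(z)=25$.

Suppose $p\in B_q(u)$. Then $|u|^2<|u-b|^2$, that is, $2u\cdot b<|b|^2$, for every background point $b$. The points $\pm(1,-1)$ force $u_1=u_2$, and the other two force $0\le u_1\le2$. Hence $u$ is $p$, $c_1$, or $c_2$. The balls of these three points are nested, and that of $c_2$ is the largest. So every reversible subset of the DMA contains $c_2$.

However, $c_2\notin Sk$. At $p$, we have $h_{c_1}(p)=2>1=h_{c_2}(p)$. At every other point $x$ of its ball, $h_z(x)>h_{c_2}(x)$ by (5). □

```
 . . . # # # # # . . .
 . . # # # # # # # . .
 . # # # # # # # # # .
 . # # # # # # # # # .
 . # # # # z # # # # .
 o # # 2 # # # # # # .
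 o # 1 # # # # # # # .
 o p # # # # # # # . .
 . . o # # # # # . . .
```

Fig. 1. The shape of Proposition 3. The digits mark $c_1$ and $c_2$, and "o" marks the four background points used in the proof.

The argument in [10] discards a nonmaximal ball by comparing its segments with those of a ball containing it. That larger ball need not belong to $Sk$, and then it is never compared. This is what happens to $c_1$ and $c_2$ above.

### 4.3 Reduced Discrete Medial Axis Extraction

We therefore prune before each envelope pass, as shown in Fig. 2.

> **Reduce**$(f)$, for a weight map $f$ on $I^k$.
>
> If $k=0$, return the single point of $I^0$ if its weight is positive, and $\emptyset$ otherwise. If $k\ge1$:
>
> 1. Compute the pruned map $f'$.
> 2. For all $a\in I^{k-1}$ and $t\in I$, compute $g_t(a)=\max_{i\in I}\{f'(a,i)-(t-i)^2\}$ and an index $\pi_t(a)$ attaining the maximum.
> 3. Return $\{(a,\pi_t(a)) : t\in I,\ a\in\text{Reduce}(g_t)\}$.

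Fig. 2. The extraction algorithm. Ties in Step 2 are broken arbitrarily.

Each $g_t$ is a weight map on $I^{k-1}$, since $0\le f'(a,t)\le g_t(a)\le n^2$. For $X\subseteq\mathbb Z^k$, let $X|_t=\{x:(x,t)\in X\}$ be its slice at height $t$. The slice of $B((a,i),w)$ is $B(a,w-(t-i)^2)$, so

$$B_{f'}(a,i)|_t\subseteq B_{g_t}(a),\quad\text{with equality if } i=\pi_t(a). \tag{6}$$

**Proposition 4.** *Every point of $R=\mathrm{Reduce}(f)$ is maximal for $f$. Every point of $I^k$ that lies in a ball of $f$ lies in $B_f(c)$ for some $c\in R$.*

**Proof.** We use induction on $k$. The case $k=0$ is immediate.

*Covering.* Let $(x,t)\in I^k$ lie in a ball of $f$. By (1) and (6), $x$ lies in a ball of $g_t$. By induction, $x\in B_{g_t}(a)$ for some $a\in\mathrm{Reduce}(g_t)$. Then $c=(a,\pi_t(a))$ belongs to $R$, and (6) gives $(x,t)\in B_{f'}(c)\subseteq B_f(c)$.

*Maximality.* Let $c=(a,\pi_t(a))$ with $a\in\mathrm{Reduce}(g_t)$. By induction, $a$ is maximal for $g_t$. In particular $g_t(a)>0$, so $f'(c)=f(c)>0$.

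Suppose that $B_f(c)$ lies in another ball of $f$. This inclusion is strict, so (1) gives a point $u=(b,j)\ne c$ with $B_{f'}(c)\subseteq B_{f'}(u)$. Taking slices and using (6), we get

$$B_{g_t}(a)=B_{f'}(c)|_t\subseteq B_{f'}(u)|_t\subseteq B_{g_t}(b).$$

Since $a$ is maximal, $b=a$. So $u$ is in the column of $c$, and Step 1 sets $f'(c)=0$, a contradiction. □

**Definition 4 (Corrected RDMA).** *The corrected RDMA of a shape with SDT $q$ is $\mathrm{Reduce}(q)$.*

**Theorem 1.** *For every $d\ge1$ and every shape $P\subseteq I^d$, the corrected RDMA is contained in the DMA of $P$, is reversible, and can be computed in $O(n^d)$ time.*

**Proof.** The union of the balls of $q$ is $P$, so the first two assertions are Proposition 4 for $f=q$.

Let $d\ge2$. The SDT and the $d$ tables of Proposition 2 are computed once, in $O(n^d)$ time. Let $T_k$ be the cost of Reduce on $I^k$. Steps 1 and 2 cost $O(n)$ per column. Step 3 makes $n$ recursive calls and marks at most $n^k$ points. Hence $T_k=nT_{k-1}+O(n^k)$ with $T_0=O(1)$, which gives $T_d=O(n^d)$.

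For $d=1$, no table is needed. Step 1 keeps exactly the one or two middle points of each run of $P$, and one scan finds them. □

### 4.4 Results on the Counterexample

Consider the row through $p$ in Fig. 1. After the first pass, the centers with abscissas 1 and 2 have weights 3 and 5. They represent the segments $\{0,1,2\}$ and $\{0,\dots,4\}$, cut from the balls of $c_1$ and $c_2$. An immediate envelope pass would assign $p$ to $c_1$. Pruning removes the shorter segment first, and $p$ is assigned to $c_2$. The output is $\{c_2,z\}$, which is the whole DMA of this shape.

## 5 DISCUSSION

Without Step 1, Fig. 2 is the separable envelope computation of [9], [10]. The idea of deleting nested segments along rows is also due to [10]. Our change is to prune before each pass, and to compare $k$-dimensional balls when $k$ dimensions remain. The induction then needs only one observation: a ball containing a selected ball must be centered in the same column.

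This removes three parts of the argument in [10]: the comparison of continuous balls with paraboloids, the sorted scan of segments with its own induction, and the special label for repeated segments. Two balls with the same slice need no separate treatment, since a ball that lies in another ball of its column is removed before the slices are taken.

The table $E$ is a lookup table in the sense of Borgefors et al. [6] and of Rémy and Thiel [7], restricted to one direction. The intermediate ball in Proposition 1 is closely related to the theorem of Hulin and Thiel [8] that medial axis tests need only visible (primitive) vectors, and we claim no novelty for it. The sweeps (3) follow the pattern of Rosenfeld and Pfaltz [2]. Table methods need many directions because they classify every ball. We only need enough maximal balls to cover the shape, and one direction per pass is sufficient for that.

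Finally, Proposition 4 holds for arbitrary weights, and the cost analysis for $d\ge2$ only needs them to be $O(n^2)$. The same algorithm thus reduces any such family of balls. It also applies when the SDT is measured only to background points inside the image, with balls allowed to cross the image border.

## 6 CONCLUSION

We have proved that a reversible subset of the discrete Euclidean medial axis can be extracted in $O(n^d)$ time, which is linear in the size of the image. This is the result announced in [10]. Proposition 3 shows that the extracted set must be allowed to leave the skeleton $Sk$, and pruning before each envelope pass achieves this.

The output need not be the whole medial axis, and it need not have minimum size; finding a minimum reversible subset is NP-hard [11]. Whether a similar recursion can find all maximal balls in linear time is a natural next question.
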